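\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{example}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\an}[1]{\left\langle #1\right\rangle}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[A short proof of Toda bracket convergence]{A short proof of the Toda bracket convergence theorem for multiplicative spectral sequences}
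\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belmont and Kong extended Moss' convergence theorem to homotopy associative filtrations in a symmetric monoidal stable simplicial model category. We give a short proof of their theorem. The associativity homotopy defines a map out of a double mapping cylinder, and one exact sequence produces a homotopy class of this cylinder. The required elements of the Massey product and of the Toda bracket are two images of that class. We also make explicit a compatibility of pairings that the original proof uses tacitly, and show that the theorem is false without it.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Three classes whose adjacent products vanish have a secondary product. It is called a Massey product in the homology of a differential graded algebra, and a Toda bracket in the homotopy of a ring spectrum. A multiplicative spectral sequence has the first kind on its pages and the second kind in its abutment. Moss \cite[Theorem 1.2]{moss} proved for the Adams spectral sequence that, in the absence of crossing differentials, some element of the Massey product detects some element of the Toda bracket.

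Belmont and Kong \cite{BK} extended this to a large class of filtered objects, including the motivic slice tower. Their filtered multiplication is only homotopy associative, and it need not commute strictly with the maps in the tower. The purpose of this paper is to give a simpler proof in the same generality. We state the results here for a ring, and treat modules as well in the text. The hypotheses on the filtration are discussed in Section \ref{sec:intro-setup}.

\begin{thm}[{\cite[Theorem 1.1]{BK}}; see Theorem \ref{thm:main}]\label{thm:main-intro}
Let $R=R_0\leftarrow R_1\leftarrow\cdots$ be a multiplicative filtration as in Section \ref{sec:intro-setup} whose spectral sequence is weakly convergent, and let $r\geq 2$. Let $\alpha'',\alpha',\alpha\in\pi_*R$ be detected by permanent cycles $\fra'',\fra',\fra\in E_r(R)$. Assume that
\[
\alpha''\alpha'=0,\qquad \alpha'\alpha=0,\qquad \fra''\fra'=0,\qquad \fra'\fra=0,
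\]
and that the crossing differentials hypothesis (Definition \ref{def:cross}) holds in degrees $(r-1,|\fra''\fra'|)$ and $(r-1,|\fra'\fra|)$. Then some element of $\an{\fra'',\fra',\fra}\subseteq E_r(R)$ is a permanent cycle converging to an element of $\an{\alpha'',\alpha',\alpha}\subseteq\pi_*R$.
\end{thm}

On the first page, the role of the Massey product is played by a Toda bracket in the associated graded object.

\begin{thm}[{\cite[Theorem 1.2]{BK}}; see Theorem \ref{thm:E1}]\label{thm:E1-intro}
Theorem \ref{thm:main-intro} also holds for $r=1$, if $\an{\fra'',\fra',\fra}$ denotes the Toda bracket in $E_1(R)=\pi_*(R_*/R_{*+1})$.
\end{thm}

\subsection{Earlier proofs}
May \cite{may} proved the corresponding theorem for filtered differential graded algebras. Burklund \cite{burklund} gave a proof for the Adams spectral sequence using synthetic spectra; see the account in \cite[\S5.3]{aitken}. Following Burklund, Aitken \cite{aitken} treats matric Massey products by constructing monoidal localizations of the $\infty$-category of filtered objects. Carrick, Davies and van Nigtevecht \cite[\S3.2]{CDvN} prove a synthetic version using the ring structures on the quotients by powers of $\tau$. These modern arguments rest on a deformation of the ambient category and start from a coherently associative ring, which is more structure than is available here.

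The closest argument to ours is that of \cite{BK}. From it we keep the setup and the plan of finding one class in the tower that maps to both brackets. There the class is glued together from five homotopies, and the sources of the two differentials are also built by gluing. One then computes the differentials of these sources, computes their products, and constructs a two-parameter homotopy that splits the image of the first class as a difference \cite[\S\S2.3, 4.1]{BK}. We replace these constructions with a single use of exactness, Lemma \ref{lem:cell}.

Our other two ingredients are known, and we include their short proofs. Lemma \ref{lem:toda} is a form of Toda's description of a bracket by extensions and coextensions \cite[Chapter I]{toda}; see also \cite{CF}. Proposition \ref{prop:crossing} is due to Moss \cite[Proposition 6.3]{moss}. We prove it for all pages at once, essentially by the argument used for the first page in \cite[\S4.2]{BK}. The general idea of studying a relation in the spectral sequence of a cofiber is familiar from Mahowald's trick; see \cite{LWX,wu}.

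\subsection{The assumptions and the idea of the proof}\label{sec:intro-setup}
We assume that $R$ has a multiplication with a chosen associativity homotopy, and that both lift to the graded object $R_*$. The lifted multiplication must commute with the tower maps after a deformation that is constant in $R$. Finally, it must induce the multiplication on the associated graded object, and so on the pages. Section \ref{sec:setup} gives the precise conditions.

The word ``induce'' needs a comment. The assumptions listed in \cite{BK} ask only that the projection to the associated graded object preserve products. The proof given there also uses that the products agree on the cone part of each mapping cone. We record what is needed as Assumption \ref{ass:induced}. It holds automatically for the colocalization towers that motivate \cite{BK}, and Example \ref{ex:counter} shows that the theorem is false if it is omitted. We use no hypothesis beyond those used in the original proof.

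The idea is as follows. Lift the three classes to the tower, and let $y'$ and $y$ be the two adjacent products of the lifts. Take the wedge of two shifted copies of the tower, one containing $y'$ and one containing $y$, and attach a $1$-cell $e$ running from $y'$ to $y$. The result maps to the original tower: multiply the first copy on the right, multiply the second on the left, and send $e$ to the associativity homotopy. The crossing differentials hypothesis provides relative classes $\xi'$ and $\xi$ with boundaries $y'$ and $y$. Hence
\[
\xi'+e-\xi
\]
has boundary zero, and lifts to an absolute class. This class has degree one on $e$, so it maps into the Toda bracket. Since $e$ lies in higher filtration than $\xi'$ and $\xi$, its leading term is $\xi'-\xi$, which maps into the Massey product.

\subsection{Outline}
Section \ref{sec:sseq} contains the two steps that do not involve products. Section \ref{sec:toda} defines the brackets and states the assumptions. The theorems are proved in Section \ref{sec:comparison}. Section \ref{sec:examples}, which is not needed for the proofs, discusses Assumption \ref{ass:induced} in examples.

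\section{The spectral sequence of a tower}\label{sec:sseq}

\subsection{Cycles, boundaries and convergence}
Let $(\cC,\otimes,S)$ be a symmetric monoidal stable simplicial model category in which $S$ is cofibrant, and put $\pi_nP=[\Sigma^nS,P]$. Mapping spaces, wedges, pushouts and cofibers are always meant in the derived sense. A \emph{path in $P$} is a homotopy between maps $S\to P$, that is, a path in $\Map(S,P)$. We write $F\cdot G$ for $F$ followed by $G$, and $\overline F$ for the reverse of $F$. A nullhomotopy is a path starting at $0$. A map $P\to Q$ has a cofiber $Q/P$ and a boundary homomorphism $\kappa\colon\pi_n(Q/P)\to\pi_{n-1}P$. We fix its sign so that the boundary of a path is its end minus its start.

Given a tower $X=X_0\leftarrow X_1\leftarrow\cdots$, set $X_k=X$ for $k<0$ and $X_{k,r}=X_k/X_{k+r}$. We write $i$ for any composite of tower maps, and
\[
\iota\colon X_k\to X,\qquad p\colon X_k\to X_{k,1},\qquad q\colon X_{k,r}\to X_{k,1}
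\]
for the natural maps. For $r\geq1$ the spectral sequence has $E_r^{n,k}=Z_r^{n,k}/B_r^{n,k}$, where
\begin{align*}
Z_r^{n,k}&=\{c\in\pi_nX_{k,1} : \kappa c\text{ lifts to }\pi_{n-1}X_{k+r}\},\\
B_r^{n,k}&=p\bigl(\ker(\pi_nX_k\to\pi_nX_{k-r+1})\bigr).
\end{align*}
The differential is $d_r[c]=[px]$, where $x\in\pi_{n-1}X_{k+r}$ is any lift of $\kappa c$. Its image is $B_{r+1}/B_r$. Since $\kappa q=i\kappa$, we have
\begin{equation}\label{eq:dr}
d_r[q\xi]=[p\kappa\xi]\qquad\text{for every }\xi\in\pi_*X_{k,r}.
\end{equation}
A class is a \emph{permanent cycle} if its representatives lie in every $Z_r$. For $\gamma\in\pi_*X_k$, the class $[p\gamma]$ is a permanent cycle, and we say that it \emph{converges to}, or \emph{detects}, $\iota\gamma$.

\begin{definition}\label{def:weak}
Put $D_k=\bigcap_{r}\im(\pi_*X_{k+r}\to\pi_*X_k)$. The spectral sequence is \emph{weakly convergent} if each map $D_{k+1}\to D_k$ is injective.
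\end{definition}

Thus $c\in\pi_*X_{k,1}$ is a permanent cycle exactly when $\kappa c\in D_{k+1}$.

\subsection{Crossing differentials}

\begin{definition}\label{def:cross}
For $r\geq0$, the \emph{crossing differentials hypothesis in degree $(r,n,k)$} is that $E^{n+1,m}_{k-m+1}$ consists of permanent cycles whenever $0\leq m<k-r$. For a class $x$ of stem $n$ and filtration $k$, we abbreviate $(r,n,k)$ to $(r,|x|)$.
\end{definition}

\begin{prop}\label{prop:crossing}
Let $r\geq0$. Assume weak convergence and the crossing differentials hypothesis in degree $(r,n,k)$. If $y\in\pi_nX_k$ satisfies $\iota y=0$ and $py\in B_{r+1}$, then $y$ maps to zero in $\pi_nX_{k-r}$.
\end{prop}

\begin{proof}
By the definition of $B_{r+1}$, we can arrange that $py=0$ by subtracting a class that vanishes in $X_{k-r}$. Then $y$ lifts to $X_{k+1}$. Let $y_m$ be its image in $\pi_nX_m$, so that $y_m=0$ for $m\leq0$. Suppose that $y_m=0$ with $0\leq m<k-r$. Then $y_{m+1}=\kappa c$ for some $c\in\pi_{n+1}X_{m,1}$, and $c\in Z_{k-m+1}$ because $y_{m+1}$ lifts to $X_{k+1}$. So $c$ is a permanent cycle, which means that $y_{m+1}\in D_{m+1}$. Weak convergence gives $y_{m+1}=0$. By induction, $y_{k-r}=0$.
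\end{proof}

\subsection{Attaching a cell}
Given $u,v\colon S\to P$, let $P^+$ be obtained from $P$ by attaching a cylinder $S\otimes I$ along $u$ at $0$ and along $v$ at $1$. The cylinder is a path $e$ in $P^+$ from $u$ to $v$. A map $P^+\to X$ consists of a map $g\colon P\to X$ and a path from $gu$ to $gv$. We also write $e$ for the resulting class in $\pi_1(P^+/P)=\pi_1\Sigma S$, so that $\kappa e=v-u$. A class in $\pi_1P^+$ has \emph{degree one} if its image in $\pi_1(P^+/P)$ is $e$.

Given a map $P\to Q$, form $Q^+$ using the images of $u$ and $v$. Then $Q^+=Q\cup_PP^+$. In particular $Q/P\simeq Q^+/P^+$, and $P^+\to Q^+$ preserves classes of degree one.

\begin{lemma}\label{lem:cell}
If $\zeta\in\pi_1(Q/P)$ satisfies $\kappa\zeta=u-v$, then there is a class $t\in\pi_1Q^+$ of degree one whose image in $\pi_1(Q^+/P^+)\cong\pi_1(Q/P)$ is $\zeta$.
\end{lemma}

\begin{proof}
We have $Q^+/P\simeq Q/P\vee P^+/P$. The class $\zeta+e\in\pi_1(Q^+/P)$ has boundary $(u-v)+(v-u)=0$, so it is the image of some $t\in\pi_1Q^+$. The maps from $Q^+/P$ to $Q^+/P^+$ and to $Q^+/Q$ are the projections onto the two summands. Hence the images of $t$ there are $\zeta$ and $e$.
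\end{proof}

\section{Toda brackets, Massey products and the setup}\label{sec:toda}

As in \cite{BK}, we write the argument for classes of stem zero. Remark \ref{rmk:signs} gives the changes of notation and the sign for other stems.

\subsection{Toda brackets}
An \emph{$A_3$-structure} on a triple $(X'',X',X)$ consists of three pairings
\[
X''\otimes X'\to X',\qquad X'\otimes X\to X,\qquad X''\otimes X\to X,
\]
all written $\mu$, and a homotopy $h\colon X''\otimes X'\otimes X\otimes I\to X$ from $\mu(\mu\otimes1)$ to $\mu(1\otimes\mu)$. Let $\alpha'',\alpha',\alpha$ be maps from $S$ to $X'',X',X$ such that $\mu(\alpha'',\alpha')$ and $\mu(\alpha',\alpha)$ are null. Let $H$ be the path $h(\alpha'',\alpha',\alpha)$.

\begin{definition}\label{def:toda}
The \emph{Toda bracket} $\an{\alpha'',\alpha',\alpha}\subseteq\pi_1X$ consists of the classes of the loops
\[
\mu(F,\alpha)\cdot H\cdot\overline{\mu(\alpha'',G)},
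\]
as $F$ and $G$ range over the nullhomotopies of $\mu(\alpha'',\alpha')$ and of $\mu(\alpha',\alpha)$.
\end{definition}

Let $T=(X'\vee X)^+$, where the cell runs from $\mu(\alpha'',\alpha')$ in the first summand to $\mu(\alpha',\alpha)$ in the second. This is the double mapping cylinder of the two products. We specify a map out of $T$ by listing its values on $X'$, on $e$ and on $X$. Define
\[
\phi=\bigl(\mu(-,\alpha),\ H,\ \mu(\alpha'',-)\bigr)\colon T\to X.
\]

\begin{lemma}\label{lem:toda}
If $t\in\pi_1T$ has degree one, then $\phi t\in\an{\alpha'',\alpha',\alpha}$.
\end{lemma}

\begin{proof}
For any $F$ and $G$ as above, the loop $F\cdot e\cdot\overline G$ has degree one, and $\phi$ carries it into the bracket. By exactness, $t$ differs from this loop by the image of some $(w',w)\in\pi_1X'\oplus\pi_1X$. So $t$ is the loop of the same form built from the nullhomotopies $w'\cdot F$ and $\overline w\cdot G$.
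\end{proof}

\subsection{Massey products}
Suppose that $X'',X',X$ are filtered, and that their $E_r$-pages have three pairings as above.

\begin{definition}\label{def:massey}
Let $\fra''\in E_r(X'')$, $\fra'\in E_r(X')$ and $\fra\in E_r(X)$ be cycles whose adjacent products are in the image of $d_r$. Their \emph{Massey product} is
\[
\an{\fra'',\fra',\fra}=\{\frb'\fra-\fra''\frb : d_r\frb'=\fra''\fra',\ d_r\frb=\fra'\fra\}\subseteq E_r(X).
\]
\end{definition}

These elements represent classes in the usual Massey product on the $E_{r+1}$-page.

\subsection{Setup}\label{sec:setup}
Fix towers $X''_*$, $X'_*$, $X_*$ and an integer $r\geq1$.

\begin{assumption}[Pairings]\label{ass:pairings}\leavevmode
\begin{enumerate}
\item There is an $A_3$-structure $(\mu,h)$ on $(X'',X',X)$. There is also one on the $\mathbb Z$-graded objects $(X''_*,X'_*,X_*)$, with pairings $\mu_0$ that add filtration degrees and homotopies
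\[
h_*\colon X''_j\otimes X'_k\otimes X_l\otimes I\to X_{j+k+l}.
\]
The maps $\iota$ commute strictly with the pairings and with the homotopies.
\item There are pairings $\mu^r\colon X'_k\otimes X_l\to X_{k+l}$ and $\mu_r\colon X''_j\otimes X_l\to X_{j+l}$ such that
\[
i\mu^r=\mu_0(i\otimes1),\qquad i\mu_r=\mu_0(1\otimes i),
\]
where each $i$ lowers filtration by $r$.
\item There are homotopies $h_1$ from $\mu^r$ to $\mu_0$ and $h_2$ from $\mu_0$ to $\mu_r$ such that $\iota h_1$ and $\iota h_2$ are constant.
\item For each of the three pairings $\mu_0$, there is a pairing $\mu_{*,1}$ of associated graded objects with $\mu_{*,1}(p\otimes p)=p\mu_0$. These induce pairings of the $E_r$-pages.
\end{enumerate}
\end{assumption}

This is the list in \cite[\S3.5]{BK}, without the maps $\mu_{-r}$ and $\mu^{-r}$, which we do not need. Condition (4) is displayed there for two of the pairings; the third is used there to form $\fra''\fra'$.

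Next fix maps $\alpha''_*\colon S\to X''_{s''}$, $\alpha'_*\colon S\to X'_{s'}$ and $\alpha_*\colon S\to X_s$, with $s'',s',s\geq0$. Put $\alpha=\iota\alpha_*$ and $\fra=[p\alpha_*]\in E_r(X)$, and likewise with primes. By definition, any three permanent cycles converging to three homotopy classes arise in this way. Write
\[
f=s''+s'+s,\qquad y'=\mu_0(\alpha''_*,\alpha'_*),\qquad y=\mu_0(\alpha'_*,\alpha_*),\qquad H_*=h_*(\alpha''_*,\alpha'_*,\alpha_*).
\]
By (1) and (4), we have $\iota y=\mu(\alpha',\alpha)$ and $[py]=\fra'\fra$, and similarly for $y'$. Also $\iota H_*=H$.

\begin{assumption}[Classes]\label{ass:classes}
The products $\iota y'$ and $\iota y$ are null. The classes $py'$ and $py$ lie in $B_{r+1}$; that is, $\fra''\fra'$ and $\fra'\fra$ are in the image of $d_r$. The spectral sequences of $X'$ and $X$ are weakly convergent, and satisfy the crossing differentials hypothesis in degrees $(r,|y'|)$ and $(r,|y|)$ respectively.
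\end{assumption}

By (2), the maps $\mu^r(-,\alpha_*)$ on $X'_{k+r}$ and $\mu_0(-,\alpha_*)$ on $X'_k$ induce a map of cofibers, and so do $\mu_r(\alpha''_*,-)$ and $\mu_0(\alpha''_*,-)$. We denote these right and left multiplications by
\[
\rho\colon X'_{k,r}\to X_{k+s,r},\qquad \lambda\colon X_{k,r}\to X_{s''+k,r}.
\]
The last assumption says that they induce the given multiplications on the $E_1$-page.

\begin{assumption}[Induced products]\label{ass:induced}
For $\xi'\in\pi_*X'_{k,r}$ and $\xi\in\pi_*X_{k,r}$, we have
\[
q\rho\xi'=\mu_{*,1}(q\xi',p\alpha_*),\qquad q\lambda\xi=\mu_{*,1}(p\alpha''_*,q\xi).
\]
\end{assumption}

\begin{rmk}\label{rmk:tacit}
In \cite{BK} this enters through the diagram in the proof of the first lemma of \S4.1. That diagram asserts that $q\rho$ and $\mu_{*,1}(q(-),p\alpha_*)$ agree on both pieces of the mapping cone $X'_{k,r}=X'_k\cup CX'_{k+r}$, and the analogous assertion is used for $\lambda$. Assumption \ref{ass:induced} is the consequence for homotopy groups.
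\end{rmk}

\section{Comparison of the brackets}\label{sec:comparison}

\subsection{Massey products in the $E_r$-page}\label{sec:Er}
We first compare the Toda bracket with the multiplications $\rho$ and $\lambda$. This uses only parts (1)--(3) of Assumption \ref{ass:pairings}.

\begin{prop}\label{prop:comparison}
Let $\xi'\in\pi_1X'_{s''+s'-r,r}$ and $\xi\in\pi_1X_{s'+s-r,r}$ satisfy $\kappa\xi'=y'$ and $\kappa\xi=y$. Then $\rho\xi'-\lambda\xi\in\pi_1X_{f-r,r}$ is the image of a class $\gamma\in\pi_1X_{f-r}$ with $\iota\gamma\in\an{\alpha'',\alpha',\alpha}$.
\end{prop}

\begin{proof}
For $k\leq f$, let $T_k=(X'_{k-s}\vee X_{k-s''})^+$, where the cell runs from the image of $y'$ to the image of $y$. The path
\[
K=h_1(y',\alpha_*)\cdot H_*\cdot h_2(\alpha''_*,y)
\]
in $X_f$ joins $\mu^r(y',\alpha_*)$ to $\mu_r(\alpha''_*,y)$. We therefore have a diagram
\[
\vcenter{\xymatrix{
T_f\ar[r]^-i\ar[d]_{\phi_f}&T_{f-r}\ar[r]^-\iota\ar[d]_{\phi_{f-r}}&T\ar[d]^\phi\\
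X_f\ar[r]^-i&X_{f-r}\ar[r]^-\iota&X
}}
\qquad\quad
\begin{aligned}
\phi_f&=\bigl(\mu^r(-,\alpha_*),\ K,\ \mu_r(\alpha''_*,-)\bigr),\\
\phi_{f-r}&=\bigl(\mu_0(-,\alpha_*),\ iK,\ \mu_0(\alpha''_*,-)\bigr).
\end{aligned}
\]
The right square commutes up to homotopy by (1) and (3), since $\iota K$ is $H$ with a constant path added at each end. The left square commutes by (2). By the definition of $\rho$ and $\lambda$, the map it induces on cofibers is
\[
(\rho,\lambda)\colon\ T_{f-r}/T_f\simeq X'_{s''+s'-r,r}\vee X_{s'+s-r,r}\longrightarrow X_{f-r,r}.
\]

Since $\kappa(\xi'-\xi)=y'-y$, Lemma \ref{lem:cell} gives a class $t\in\pi_1T_{f-r}$ of degree one with image $\xi'-\xi$ in $\pi_1(T_{f-r}/T_f)$. Put $\gamma=\phi_{f-r}t$. By the left square, $\gamma$ maps to $\rho\xi'-\lambda\xi$. By the right square, $\iota\gamma=\phi(\iota t)$, which lies in the Toda bracket by Lemma \ref{lem:toda}.
\end{proof}

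\begin{thm}\label{thm:main}
Let $r\geq1$. Under the assumptions of Section \ref{sec:setup}, some element of the Massey product $\an{\fra'',\fra',\fra}$ is a permanent cycle converging to an element of $\an{\alpha'',\alpha',\alpha}$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:crossing}, $y'$ vanishes in $X'_{s''+s'-r}$ and $y$ vanishes in $X_{s'+s-r}$. So there are classes $\xi'$ and $\xi$ as in Proposition \ref{prop:comparison}; let $\gamma$ be the resulting class. By \eqref{eq:dr}, the elements $\frb'=[q\xi']$ and $\frb=[q\xi]$ satisfy $d_r\frb'=\fra''\fra'$ and $d_r\frb=\fra'\fra$. By Assumption \ref{ass:induced},
\[
[p\gamma]=[q\rho\xi'-q\lambda\xi]=\frb'\fra-\fra''\frb.
\]
Thus this element of the Massey product is a permanent cycle converging to $\iota\gamma$.
\end{proof}

To obtain Theorem \ref{thm:main-intro}, take $X''=X'=X=R$, apply Theorem \ref{thm:main} with $r-1$ in place of $r$, and pass to the class of $p\gamma$ in $E_r$.

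\begin{rmk}\label{rmk:signs}
Suppose the three classes have stems $n'',n',n$, and let $N=n''+n'+n$. Then $T_k$ is obtained from
\[
(X'_{k-s}\otimes S^n)\vee(S^{n''}\otimes X_{k-s''})
\]
by attaching $S^N\otimes I$ along $y'\otimes1$ and $1\otimes y$, and similarly for $T$. Paths and loops in these objects are taken in $\Map(S^N,-)$. Tensoring with a sphere is an equivalence, so Lemmas \ref{lem:cell} and \ref{lem:toda} have the same proofs. The boundary of $1\otimes\xi$ is $(-1)^{n''}1\otimes y$, so Lemma \ref{lem:cell} is applied to $\xi'\otimes1-(-1)^{n''}1\otimes\xi$. This gives the usual signed representative $\frb'\fra-(-1)^{n''}\fra''\frb$ of the Massey product.
\end{rmk}

\subsection{Toda brackets in the associated graded}\label{sec:E1}
Now regard $\fra=p\alpha_*$ as a map to $X_{s,1}$, and likewise with primes. If the adjacent products are null, define the Toda bracket $\an{\fra'',\fra',\fra}\subseteq\pi_1X_{f,1}$ by the formula of Definition \ref{def:toda}, using the pairings $\mu_{*,1}$ and the path $pH_*$.

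\begin{thm}\label{thm:E1}
Assume parts (1) and (4) of Assumption \ref{ass:pairings}, and Assumption \ref{ass:classes} with $r=0$, where $B_1=0$. Then some element of the Toda bracket $\an{\fra'',\fra',\fra}$ is a permanent cycle converging to an element of $\an{\alpha'',\alpha',\alpha}$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:crossing} with $r=0$, the maps $y'$ and $y$ have nullhomotopies $F$ and $G$. Let $\gamma\in\pi_1X_f$ be the class of $\mu_0(F,\alpha_*)\cdot H_*\cdot\overline{\mu_0(\alpha''_*,G)}$. Since $p$ and $\iota$ commute with the pairings, $p\gamma$ and $\iota\gamma$ lie in the two brackets.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Strictly multiplicative towers}
Suppose that $\mu_0$ commutes strictly with $i$ in each variable, and that $\mu_{*,1}$ is the pairing it induces on cofibers. We may take $\mu^r=\mu_0$ and $\mu_r=\mu_0$, with $h_1$ and $h_2$ constant. Multiplication by $\alpha_*$ or by $\alpha''_*$ is then a map of towers, and Assumption \ref{ass:induced} is the naturality of $q$.

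\subsection{Towers of colocalizations}
For the towers of \cite{GRSO}, Assumption \ref{ass:induced} holds for any choice of the data in Assumption \ref{ass:pairings}.

\begin{prop}\label{prop:colocal}
Let $\cC_k$, for $k\in\mathbb Z$, be a decreasing family of full subcategories of the homotopy category, closed under suspension, with $\cC_k\otimes\cC_l\subseteq\cC_{k+l}$. Suppose that $X''_k,X'_k,X_k\in\cC_k$, and that every map from an object of $\cC_{k+1}$ to $X_{k,1}$ is null. Then Assumption \ref{ass:pairings} implies Assumption \ref{ass:induced}.
\end{prop}

\begin{proof}
Each side of the first identity is the value on $\xi'\otimes\alpha_*$ of a map $X'_{k,r}\otimes X_s\to X_{k+s,1}$. Both maps restrict to $p\mu_0$ on $X'_k\otimes X_s$. Their difference therefore factors through $\Sigma X'_{k+r}\otimes X_s$. This object lies in $\cC_{k+s+1}$, so the difference is null. For the second identity, use $X''_{s''}\otimes\Sigma X_{k+r}$ in the same way.
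\end{proof}

The hypotheses hold when the $\cC_k$ are the connective parts of a multiplicative family of $t$-structures and the towers consist of the corresponding covers. This includes the motivic effective slice tower.

\subsection{A pairing that is not induced}
Assumptions \ref{ass:pairings} and \ref{ass:classes} alone do not imply the conclusion of Theorem \ref{thm:main}, even when the Leibniz rule holds. The reason is that condition (4) does not control products with a class that supports a differential.

\begin{example}\label{ex:counter}
Work in symmetric spectra, with $r=1$. Define towers of inclusions by
\[
X''_0=X''_1=S,\qquad X'_0=S\vee CS,\quad X'_1=S\subset CS,\qquad X_0=S\vee\Sigma S,
\]
with all later terms trivial. Let $X''\otimes X'=X'\to X'$ collapse $CS$ and carry the first summand identically onto $X'_1$. Let the two pairings into $X$, and the homotopy $h$, be zero. These data preserve the filtrations strictly, so (1)--(3) hold. The additional maps $\mu_{-r}$ and $\mu^{-r}$ of \cite{BK} can be taken to be $\mu_0$.

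Let $\alpha''_*$ be the identity of $X''_1$, and let $\alpha'_*$ and $\alpha_*$ be the inclusions of the first summands of $X'_0$ and $X_0$. As modules over $\pi_*S$, the page $E_1(X')$ is free on $\fra'$, $py'$ and a class $\frb'$ with $d_1\frb'=py'$. The page $E_1(X)$ is free on $\fra$ and the class $z$ of the summand $\Sigma S$.

Give $X''_{*,1}\otimes X'_{*,1}$ the induced pairing, so that $\fra''\fra'=py'$. Let all pairings into $X_{*,1}$ be zero except for
\[
X'_{0,1}\otimes X_{0,1}\longrightarrow\Sigma X'_1\otimes S=\Sigma S\xrightarrow{\ z\ }X_{0,1},
\]
where the first map collapses $X'_0$ and projects $X_{0,1}=S\vee\Sigma S$ onto $S$. Its composite with $p\otimes p$ is strictly zero. On generators its only nonzero product is $\frb'\fra=\pm z$, so the Leibniz rule holds and the pairings pass to all later pages. Thus (4) holds.

Assumption \ref{ass:classes} holds as well. We have $y=0$, and $y'$ is null in $X'_0$. The towers are finite, and the crossing differentials hypotheses, in degrees $(1,0,1)$ and $(1,0,0)$, are vacuous.

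The solutions of $d_1x=\fra''\fra'$ are the elements of $\frb'+\pi_1S\cdot\fra'$, so the Massey product consists of the single class $\pm z$. This class detects only a nonzero element of $\pi_1X$. But the Toda bracket is $\{0\}$, because $h$ and both pairings into $X$ are zero.
\end{example}

\end{document}
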